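\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\CCb}{\overline{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\orb}{\mathcal O}
\newcommand{\bun}{\mathcal B}
\newcommand{\corb}{\overline{\mathcal O}}
\newcommand{\cbun}{\overline{\mathcal B}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\tle}{\trianglelefteq}
\DeclareMathOperator{\rank}{rank}

\title{On bundles of matrix pencils and their determinantal divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two complex matrix pencils lie in the same bundle when their Kronecker canonical forms agree after a relabeling of the distinct eigenvalues. De Ter\'an and Dopico characterized the inclusions between bundle closures by means of coalescence of eigenvalues, and proved that every bundle is open in its closure. We give short proofs of both theorems. They rest on two facts: coalescence just moves the roots of the greatest common divisors of the minors, and divisibility of polynomials passes to the limit. No dimension count is needed. The description of orbit closures enters in a single implication, and a direct proof of it is appended, so that only the classical theory of the Kronecker form is assumed. Openness for bundles of matrices and of matrix polynomials follows at once.
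\end{abstract}

\noindent{\bf Keywords}. Matrix pencil, Kronecker canonical form, orbit, bundle, closure, coalescence, determinantal divisor.

\noindent{\bf AMS Subject Classification}. 15A22, 15A21, 15A18.

\section{Introduction}

The orbit $\orb(L)$ of an $m\times n$ complex pencil $L$ consists of the pencils $PLQ$, with $P$ and $Q$ constant and invertible. It is determined by the Kronecker canonical form (KCF) of $L$. Perturbations usually move the eigenvalues, so one also considers the bundle $\bun(L)$, in which the distinct eigenvalues may take any distinct values. This notion goes back to Arnold \cite{arnold} for matrices, and it underlies the stratification of pencils in \cite{eek}. Writing a bar for the Euclidean closure, there are two basic questions:
\begin{enumerate}
\item[Q1.] When does $\cbun(M)\subseteq\cbun(L)$ hold?
\item[Q2.] Is $\bun(L)$ open in $\cbun(L)$?
\end{enumerate}

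De Ter\'an and Dopico settled both in \cite[Ths.~12 and 17]{dd}. The inclusion holds exactly when $M$ lies in the orbit closure of a pencil obtained from $L$ by coalescing eigenvalues, and the answer to Q2 is affirmative. For Q1 they follow Weyr characteristics through the limit, using block elimination on Toeplitz-like matrices at several points, a perturbation lemma from \cite{dehoyos}, and a case distinction on the eigenvalues. They also make repeated use of the description of orbit closures by Pokrzywa \cite{pokrzywa} and Bongartz \cite{bongartz}. They then deduce Q2 from Q1, with the help of the codimension formula of \cite{de} and the theorem on boundaries of orbits of algebraic groups. The sequel \cite{ddkp} builds on these results. Bundles are also the decomposition classes of the Kronecker quiver, which Bongartz and Dudek \cite{bd} showed to be smooth subvarieties in their study of tame quivers (see the account in \cite[\S6]{hubery}).

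Our goal is a simpler proof of the two theorems of \cite{dd}. We record the Jordan structure by the greatest common divisors $D_j$ of the $j\times j$ minors, in homogeneous form. Coalescence along a map $\psi$ then replaces each root $\mu$ of $D_j$ by $\psi(\mu)$, and the limit analysis reduces to the fact that a limit of divisors divides the limit (Lemma \ref{limit_lem}). Infinite eigenvalues and drops of rank need no separate treatment. That lemma and a comparison of degrees answer Q2, independently of Q1 and of any result on orbit closures. For Q1 we add a companion pencil and one application of Pokrzywa's theorem.

Several ingredients are known. The addition of Jordan block sizes at merging eigenvalues appears in \cite{bt,mp}. Divisibility of minors has been used to describe closures of similarity classes, see \cite{tanisaki}. Our semicontinuity argument for minimal indices is the usual one, see \cite{pokrzywa,boley}.

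Section \ref{notation_sec} collects the notation and the basic tools. Section \ref{inclusion_sec} answers Q1. Section \ref{open_sec} answers Q2 for pencils, matrices and matrix polynomials, and Section \ref{conclusion_sec} concludes. Appendix \ref{app} proves the part of Pokrzywa's theorem that we use. A reader who takes that theorem as known, as is done in \cite{dd}, can skip it.

\section{Basic definitions and notation}\label{notation_sec}

We write the pencil $\la B+A$ homogeneously, as $L=xB+yA$. Its rank is the largest order of a minor that is not identically zero, and $\sim$ denotes strict equivalence. A {\em form} is a homogeneous polynomial in $x,y$. For $\mu$ in the Riemann sphere $\CCb=\CC\cup\{\infty\}$, set $w_\mu=x-\mu y$ if $\mu\in\CC$, and $w_\infty=y$. Every nonzero form is a constant times a product of factors $w_\mu$, and these $\mu$ are its {\em roots}.

A {\em list} is a finite, possibly empty, nondecreasing sequence $\ba=(a_1,\dots,a_p)$ of nonnegative integers. We write $s_j(\ba)=a_1+\dots+a_j$ and $|\ba|=s_p(\ba)$.

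\subsection{The KCF and the determinantal divisors}

For linear forms $u,v$, let $T_{k,l}(u,v)$ be the $k\times l$ pencil with $u$ in the positions $(i,i)$, $v$ in the positions $(i,i+1)$, and zeros elsewhere. By Kronecker's theorem \cite[Ch.~XII]{gant}, every pencil is strictly equivalent to a direct sum, unique up to order, of right singular blocks $R_k=T_{k,k+1}(x,y)$, left singular blocks $R_k^\top$, and Jordan blocks
$$
J_k(\mu)=T_{k,k}(w_\mu,y)\quad(\mu\in\CC),\qquad J_k(\infty)=T_{k,k}(y,x).
$$
Singular blocks may have $k=0$, and $J_0(\mu)$ stands for the empty block.

Let $L$ be $m\times n$ of rank $\rho$, and let $\Lambda(L)\subset\CCb$ be its set of eigenvalues. The indices $k$ of its right and left singular blocks, called minimal indices, form lists $\eps(L)$ and $\eta(L)$ of lengths $n-\rho$ and $m-\rho$. The sizes of its Jordan blocks at $\mu$, padded with zeros, form a list $e(\mu,L)$ of length $\rho$. The {\em invariant factors} and {\em determinantal divisors} of $L$ are, up to nonzero constants,
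$$
f_j(L)=\prod_{\mu\in\Lambda(L)} w_\mu^{e_j(\mu,L)},\qquad D_j(L)=f_1(L)\cdots f_j(L)\qquad(1\le j\le\rho).
$$
We put $D_0(L)=1$, and $D_j(L)=0$ for $j>\rho$. It is classical \cite[Chs.~VI and XII]{gant} that {\em $D_j(L)$ is the greatest common divisor of the $j\times j$ minors of $L$}. The minimal indices and the $D_j(L)$ determine the KCF. Adding the ranks of its blocks gives
\begin{equation}\label{indexsum}
|\eps(L)|+|\eta(L)|+\deg D_\rho(L)=\rho.
\end{equation}

\subsection{Coalescence of eigenvalues and bundles}

The Weyr characteristic $W(\mu,L)$ is the partition conjugate to $e(\mu,L)$: its $i$th term, $i\ge1$, counts the entries of $e(\mu,L)$ that are at least $i$.

\begin{definition}[{\cite[Def.~1]{dd}}]
Given any map $\psi:\CCb\to\CCb$, let $\psi_c(L)$ be a pencil with the size and the minimal indices of $L$, whose Weyr characteristic at each $\mu$ is the union, with repetitions, of the $W(\nu,L)$ with $\psi(\nu)=\mu$. It is unique up to strict equivalence.
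\end{definition}

The bundle $\bun(L)$ is the union of the orbits $\orb(\varphi_c(L))$ over the maps $\varphi$ that are one-to-one on $\Lambda(L)$. The bundles partition the $m\times n$ pencils. There are finitely many of them, since the number and the sizes of the canonical blocks are bounded.

Let $\psi_*$ act on forms, up to nonzero constants, by moving their roots:
$$
\psi_*(w_{\mu_1}\cdots w_{\mu_d})=w_{\psi(\mu_1)}\cdots w_{\psi(\mu_d)},\qquad \psi_*0=0.
$$
Conjugation turns unions of partitions into termwise sums \cite[\S I.1]{macdonald}. Hence $e_j(\mu,\psi_c(L))=\sum_{\psi(\nu)=\mu}e_j(\nu,L)$, that is,
\begin{equation}\label{push}
f_j(\psi_c(L))=\psi_*f_j(L),\qquad D_j(\psi_c(L))=\psi_*D_j(L).
\end{equation}
Clearly $\psi_*$ preserves degrees and divisibility, and $(\varphi\circ\psi)_*=\varphi_*\psi_*$. It is also continuous in $\psi$: if $f\ne0$, then, for a suitable choice of the constants,
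\begin{equation}\label{cont}
\varphi_k\to\psi\ \text{ on the roots of $f$}\quad\Longrightarrow\quad(\varphi_k)_*f\to\psi_*f.
\end{equation}
This includes roots tending to $\infty$, because $-\mu^{-1}w_\mu\to w_\infty$ as $\mu\to\infty$.

\subsection{Some basic results}

For lists $\ba,\bb$ of lengths $p,q$, write $\ba\tle\bb$ if $p\ge q$ and $s_j(\ba)\le s_j(\bb)$ for all $j\le q$. This is a partial order. Set $N_d(\ba)=\sum_i\max(d-a_i,0)$.

\begin{lemma}\label{list_lem}
$\ba\tle\bb$ if and only if $N_d(\ba)\ge N_d(\bb)$ for all integers $d\ge0$.
\end{lemma}
\begin{proof}
We have $N_d(\ba)=\max_{0\le j\le p}(jd-s_j(\ba))$, which gives the ``only if'' part. Conversely, large values of $d$ give $p\ge q$. For $1\le j\le q$, the value $d=a_j$ gives $jd-s_j(\ba)=N_d(\ba)\ge N_d(\bb)\ge jd-s_j(\bb)$.
\end{proof}

\begin{definition}
For pencils of the same size, $M\preceq L$ means that
$$
\eps(M)\tle\eps(L),\qquad\eta(M)\tle\eta(L),\qquad D_j(L)\mid D_j(M)\ \text{ for all }j.
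$$
The last condition is the same as $e(\mu,L)\tle e(\mu,M)$ for all $\mu\in\CCb$.
\end{definition}

\begin{theorem}[Pokrzywa]\label{orbit_th}
If $M\preceq L$, then $M\in\corb(L)$.
\end{theorem}

A direct proof is given in Appendix \ref{app}. Here we check that this is the published criterion \cite{pokrzywa}, in the form of \cite{dehoyos} and \cite[Th.~3.1]{eek}. Let $h=\rank L-\rank M\ge0$, and let $r_i$ count the right minimal indices that are at least $i$. The criterion says that $M\in\corb(L)$ if and only if, for all $d$ and $\mu$,
$$
\sum_{i=0}^d r_i(M)\le\sum_{i=0}^d(r_i(L)+h),\qquad
\sum_{i=1}^d W_i(\mu,L)\le\sum_{i=1}^d(W_i(\mu,M)+h),
$$
and the first inequality also holds for the left indices. The first $d$ terms of the conjugate of a list $\ba$ of length $p$ add up to $pd-N_d(\ba)$. So the inequalities read $N_d(\eps(M))\ge N_d(\eps(L))$ and $N_d(e(\mu,L))\ge N_d(e(\mu,M))$, and Lemma \ref{list_lem} applies.

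The last tool is a companion pencil, a scalar case of the block Kronecker pencils of \cite{dlpv}. Outside the appendix we only need the Frobenius case $q=0$.

\begin{lemma}\label{companion_lem}
Let $p,q\ge0$. To each form $f$ of degree $p+q+1$ one can assign a $(q+1)\times(p+1)$ pencil $Z_f$, linearly in $f$, so that for $f\neq0$ the square pencil
$$
C_{p,q}(f)=\begin{bmatrix}R_p&0\\Z_f&R_q^\top\end{bmatrix}
$$
has full rank and invariant factors $1,\dots,1,f$. Its KCF thus has one Jordan block for each distinct root of $f$, of size equal to the multiplicity of the root.
\end{lemma}
\begin{proof}
Number rows and columns from $0$. Deleting column $j$ of $R_k$ leaves the determinant $x^jy^{k-j}$. With any pencil $Z$ in the lower left corner, Laplace expansion therefore gives the determinant $\pm\sum_{i,j}(-x)^{i+j}y^{p+q-i-j}Z_{ij}$. This linear function of $Z$ attains every monomial of degree $p+q+1$, so it has a linear right inverse $f\mapsto Z_f$. At every point $(x,y)\ne(0,0)$ the diagonal blocks have ranks $p$ and $q$. Hence $D_{p+q}$ has no roots, and it equals $1$.
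\end{proof}

\section{A characterization for the inclusion of bundle closures}\label{inclusion_sec}

The main result of this section is Theorem \ref{inclusion_th}. It depends on the next lemma, as does Section \ref{open_sec}.

\begin{lemma}\label{limit_lem}
If $M\in\cbun(L)$, then $M\preceq\psi_c(L)$ for some map $\psi:\CCb\to\CCb$.
\end{lemma}
\begin{proof}
Let $M_k\to M$, with $M_k\sim(\varphi_k)_c(L)$. Since $\CCb$ is compact and $\Lambda(L)$ is finite, we may pass to a subsequence and choose $\psi$ with $\varphi_k\to\psi$ on $\Lambda(L)$.

{\em Determinantal divisors.} For $j>\rank L$, the $j\times j$ minors of all $M_k$ vanish, so $D_j(M)=0$. Let $j\le\rank L$. By \eqref{push} and \eqref{cont}, the forms $g_k=D_j(M_k)$, suitably scaled, converge to $g=D_j(\psi_c(L))\ne0$. A $j\times j$ minor $\Delta$ of $M$ is the limit of the corresponding minors of $M_k$. These can be written as $g_kq_k$, with forms $q_k$ of a fixed degree. The $q_k$ are bounded, since otherwise a subsequence of $q_k/\|q_k\|$ would tend to a form $q\ne0$ with $gq=0$. Taking a convergent subsequence of the $q_k$ shows that $g\mid\Delta$. Hence $g\mid D_j(M)$.

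{\em Minimal indices.} For a pencil $P=xB+yA$, consider the vector polynomials $z(\la)$ of degree less than $d$ with $(\la B+A)z(\la)=0$. They form a space of dimension $N_d(\eps(P))$. Indeed, the polynomial null vectors of $R_i$ are the polynomial multiples of $(1,-\la,\dots,(-\la)^i)^\top$, and the other canonical blocks have full column rank. This space is the kernel of a matrix that depends linearly on $P$, so its dimension cannot drop in the limit. As $\eps(M_k)=\eps(L)$, we get $N_d(\eps(M))\ge N_d(\eps(L))$ for all $d$. By Lemma \ref{list_lem}, $\eps(M)\tle\eps(L)=\eps(\psi_c(L))$. Transposition gives the same for $\eta$.
\end{proof}

\begin{theorem}[Inclusion of bundle closures]\label{inclusion_th}
For complex pencils $L$ and $M$ of the same size, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cbun(M)\subseteq\cbun(L)$;
\item[\rm(b)] $M\in\cbun(L)$;
\item[\rm(c)] $M\preceq\psi_c(L)$ for some map $\psi:\CCb\to\CCb$;
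\item[\rm(d)] $M\in\corb(\psi_c(L))$ for some map $\psi:\CCb\to\CCb$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial, (b)$\Rightarrow$(c) is Lemma \ref{limit_lem}, and (c)$\Rightarrow$(d) is Theorem \ref{orbit_th}.

(d)$\Rightarrow$(b). Let $S$ be the direct sum of the singular blocks of $L$, and let $d_j=\deg f_j(L)$. For any map $\varphi$, \eqref{push} and Lemma \ref{companion_lem} give
$$
\varphi_c(L)\sim L_\varphi:=S\oplus\bigoplus_{j:\,d_j\ge1}C_{d_j-1,0}\bigl(\varphi_*f_j(L)\bigr).
$$
Choose maps $\varphi_k$ that are one-to-one on $\Lambda(L)$ and converge there to $\psi$. Then $L_{\varphi_k}\in\bun(L)$, and $L_{\varphi_k}\to L_\psi$ if the forms are scaled as in \eqref{cont}. So $L_\psi\in\cbun(L)$. Being closed and invariant under strict equivalence, $\cbun(L)$ contains $\corb(L_\psi)$, and hence $M$.

(c)$\Rightarrow$(a). Let $M'\in\bun(M)$, say $M'\sim\varphi_c(M)$. Applying $\varphi_*$ to the relation $\psi_*D_j(L)\mid D_j(M)$ gives $(\varphi\circ\psi)_*D_j(L)\mid D_j(M')$. The minimal indices are unchanged, so $M'\preceq(\varphi\circ\psi)_c(L)$. We have already shown that (c) implies (b), so $M'\in\cbun(L)$. Thus $\bun(M)\subseteq\cbun(L)$, and (a) follows by taking closures.
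\end{proof}

The equivalence of (a), (b) and (d) comprises Theorem 9, Lemma 11 and Theorem 12 of \cite{dd}.

\section{Bundles are open in their closure}\label{open_sec}

We first show that two different bundles cannot each meet the closure of the other.

\begin{lemma}\label{anti_lem}
If $M\in\cbun(L)$ and $L\in\cbun(M)$, then $\bun(M)=\bun(L)$.
\end{lemma}
\begin{proof}
By Lemma \ref{limit_lem}, $M\preceq\psi_c(L)$ and $L\preceq\chi_c(M)$ for some maps $\psi,\chi$. Since $\tle$ is a partial order, $L$ and $M$ have the same minimal indices, and hence the same rank $\rho$. For $j\le\rho$,
$$
\psi_*D_j(L)\mid D_j(M)\qquad\text{and}\qquad\chi_*D_j(M)\mid D_j(L).
$$
Comparing degrees, both relations are equalities up to constants. In particular, $M\sim\psi_c(L)$. The case $j=\rho$ gives $\psi(\Lambda(L))=\Lambda(M)$ and $\chi(\Lambda(M))=\Lambda(L)$. So $\psi$ is one-to-one on the finite set $\Lambda(L)$, and $M\in\bun(L)$.
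\end{proof}

\begin{theorem}\label{open_th}
For every complex $m\times n$ pencil $L$, the bundle $\bun(L)$ is open in $\cbun(L)$.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be the union of the sets $\cbun(M)$ with $M\in\cbun(L)\setminus\bun(L)$. It is closed, because there are finitely many bundles. If some $L'\in\bun(L)$ belonged to one of these sets $\cbun(M)$, then Lemma \ref{anti_lem} would give $\bun(M)=\bun(L')=\bun(L)$, contrary to the choice of $M$. Hence $\bun(L)=\cbun(L)\setminus\mathcal F$.
\end{proof}

\begin{remark}
This proof uses neither Theorem \ref{orbit_th} nor Theorem \ref{inclusion_th}. With the latter we also recover \cite[Th.~16]{dd}. By (b)$\Rightarrow$(a), $\cbun(L)$ is a finite union of bundles. By Lemma \ref{anti_lem}, all of them except $\bun(L)$ have a strictly smaller closure.
\end{remark}

\subsection{Bundles of matrices under similarity}

A set is open in its closure if and only if it is the intersection of an open set and a closed set. The property is therefore inherited by preimages under continuous maps. For $A\in\CC^{n\times n}$, let $\bun(A)$ consist of the matrices with the Jordan form of $A$, up to a one-to-one relabeling of the eigenvalues.

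\begin{theorem}
For every $A\in\CC^{n\times n}$, the bundle $\bun(A)$ is open in its closure.
\end{theorem}
\begin{proof}
The KCF of $xI-yX$ lists the Jordan blocks of $X$. So $\bun(A)$ is the preimage of $\bun(xI-yA)$ under $X\mapsto xI-yX$, and Theorem \ref{open_th} applies.
\end{proof}

\subsection{Bundles of matrix polynomials of higher degree}

Let $P$ be an $m\times n$ matrix polynomial of grade $d\ge1$. Its bundle $\bun(P)$ consists of the polynomials of that size and grade with the same minimal indices and partial multiplicities, up to a one-to-one relabeling of the eigenvalues in $\CCb$.

\begin{theorem}
The bundle $\bun(P)$ is open in its closure.
\end{theorem}
\begin{proof}
The first Frobenius companion pencil $\mathcal C_Q$ of a polynomial $Q$ of grade $d$ depends continuously on $Q$. It has the same finite and infinite eigenvalues, partial multiplicities and left minimal indices as $Q$, and its right minimal indices are those of $Q$ increased by $d-1$ \cite[Th.~5.3]{ddm}. So $\bun(P)$ is the preimage of $\bun(\mathcal C_P)$ under $Q\mapsto\mathcal C_Q$, and Theorem \ref{open_th} applies.
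\end{proof}

\section{Conclusions and open questions}\label{conclusion_sec}

The identity \eqref{push} turns coalescence into an operation that is continuous and preserves degrees and divisibility. These three properties yield the two main theorems of \cite{dd} for all complex pencils, regular or singular. It would be interesting to know how far the method extends to the structured pencils proposed in \cite[\S5]{dd}. Lemma \ref{limit_lem} still gives necessary conditions there, but sufficiency would require structured versions of Theorem \ref{orbit_th} and Lemma \ref{companion_lem}.

\appendix
\section{A direct proof of Theorem \ref{orbit_th}}\label{app}

Write $M\rightsquigarrow L$ for $M\in\corb(L)$. This relation depends only on the two orbits, is transitive, and is compatible with direct sums. The block replacements below, and the plan of chaining them, are Pokrzywa's \cite{pokrzywa}; see also \cite{boley,fkss}. The determinantal divisors make the chain easy to find.

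\begin{lemma}\label{move_lem}
Let $a,b\ge0$. Then $X_a\oplus Y_{b+1}\rightsquigarrow X_{a+1}\oplus Y_b$ in each of these cases:
\begin{enumerate}
\item[\rm(i)] $X_k=Y_k=R_k$ and $a\le b$;
\item[\rm(ii)] $X_k=R_k$ and $Y_k=J_k(\mu)$;
\item[\rm(iii)] $X_k=Y_k=J_k(\mu)$ and $a\ge b$.
\end{enumerate}
The same holds with $R_k^\top$ in place of $R_k$.
\end{lemma}
\begin{proof}
Write $J_k(\mu)=T_{k,k}(u,v)$, and take $(u,v)=(x,y)$ in case (i). The pencil $T_{k,k+1}(u,v)$ has full row rank at every nonzero point, so its KCF is $R_k$. We use it in place of $R_k$. Let $c_X$ and $c_Y$ be the rows $(v,0,\dots,0)$, possibly empty, with as many columns as $X_a$ and $Y_b$. Set
$$
H_\tau=\begin{bmatrix}u&\tau c_X&c_Y\\0&X_a&0\\0&0&Y_b\end{bmatrix},\qquad\text{so that}\quad H_0\sim X_a\oplus Y_{b+1}.
$$
Let $Y_b$ have $l$ columns. In each of the three cases,
$$
c_XE=c_Y,\qquad X_aE=T_{a,l}(u,v)=FY_b,
$$
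where $E$ and $F$ are the rectangular matrices of the appropriate sizes with ones on the main diagonal and zeros elsewhere. For $\tau\ne0$, subtract the second block column times $E/\tau$ from the third. Then add $F/\tau$ times the third block row to the second. The only net effect is to erase $c_Y$. Rescaling the second block row and column now gives $H_\tau\sim X_{a+1}\oplus Y_b$, and we let $\tau\to0$. The last claim follows by transposition, as $J_k(\mu)^\top\sim J_k(\mu)$.
\end{proof}

\begin{lemma}[Muirhead \cite{muirhead}]\label{transfer_lem}
Let $\ba\tle\bb$ be lists with the same length and sum. Then $\ba$ can be turned into $\bb$ by finitely many transfers, each replacing two entries $\alpha<\beta$ by $\alpha+1$ and $\beta-1$.
\end{lemma}
\begin{proof}
If $\ba\ne\bb$, let $i$ be the first index with $a_i\ne b_i$, and $k$ the first with $a_k>b_k$. Then $i<k$, $a_i<b_i\le b_k<a_k$, and $s_j(\ba)<s_j(\bb)$ for $i\le j<k$. Moving a unit from $a_k$ to $a_i$ preserves the inequalities between partial sums and lowers $\sum_j|a_j-b_j|$. The monotonicity of $\ba$ was not used, so the step can be repeated.
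\end{proof}

Lemma \ref{move_lem}(i) performs such transfers on minimal indices, and Lemma \ref{move_lem}(iii) performs their inverses on the sizes of the Jordan blocks at $\mu$.

\begin{proof}[Proof of Theorem \ref{orbit_th}]
Let $\rho=\rank L$ and $\sigma=\rank M$. We use induction on $h=\rho-\sigma\ge0$. Write $D_\sigma(M)/D_\sigma(L)=\prod_\mu w_\mu^{t_\mu}$ and $t=\sum_\mu t_\mu$. For each $\mu$, the list
$$
e'(\mu)=\bigl(e_1(\mu,L),\dots,e_{\sigma-1}(\mu,L),\ e_\sigma(\mu,L)+t_\mu\bigr)
$$
has the same length and sum as $e(\mu,M)$, and $e'(\mu)\tle e(\mu,M)$. (If $\sigma=0$, both lists are empty and $t=0$.) By inverse transfers we replace each $e(\mu,M)$ by $e'(\mu)$. By Lemma \ref{move_lem}(ii), we may then move the $t$ surplus units to singular blocks, chosen as specified below. This gives $M\rightsquigarrow M'$, where $M'$ has rank $\sigma$ and invariant factors $f_1(L),\dots,f_\sigma(L)$.

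{\em Case $h=0$.} By \eqref{indexsum}, $t$ is the sum of the nonnegative integers $|\eps(L)|-|\eps(M)|$ and $|\eta(L)|-|\eta(M)|$. Add the first to the last entry of $\eps(M)$ and the second to the last entry of $\eta(M)$; the amount is zero if the list is empty. Then $\eps(M')\tle\eps(L)$ and $\eta(M')\tle\eta(L)$, with equal lengths and sums. Transfers now give $M'\rightsquigarrow L$.

{\em Case $h>0$.} The lists $\eps(M)$ and $\eta(M)$ have $h$ more entries than $\eps(L)$ and $\eta(L)$, so their last entries play no role in the relation $M\preceq L$. Add all $t$ units to the last entry of $\eps(M)$. Then $M'\preceq L$. If $p$ and $q$ are the last entries of $\eps(M')$ and $\eta(M')$, it follows that
$$
|\eps(M')|\le|\eps(L)|+hp,\qquad|\eta(M')|\le|\eta(L)|+hq.
$$
Subtracting \eqref{indexsum} for $M'$ from \eqref{indexsum} for $L$, we obtain
$$
h\deg f_{\sigma+1}(L)\le\deg D_\rho(L)-\deg D_\sigma(L)\le h(p+q+1).
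$$
So $f_{\sigma+1}(L)$ divides a nonzero form $f$ of degree $p+q+1$. By Lemma \ref{companion_lem}, $C_{p,q}(\tau f)\sim C_{p,q}(f)$ for $\tau\ne0$, and letting $\tau\to0$ gives $R_p\oplus R_q^\top\rightsquigarrow C_{p,q}(f)$. Making this replacement in the KCF of $M'$ yields a pencil $M''$ of rank $\sigma+1$, with $M'\rightsquigarrow M''$. Since $f_\sigma(L)\mid f$ when $\sigma\geq1$, its invariant factors are $f_1(L),\dots,f_\sigma(L),f$. Its lists of minimal indices are those of $M'$ without their last entries. Hence $M''\preceq L$, and $M''\rightsquigarrow L$ by induction.
\end{proof}

\end{document}
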